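\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Obs}{Observation}
\newtheorem{examp}{Example}
\newcommand{\pfbox}{\hfill\qed}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SUM}{\operatorname{sum}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\wt}{\mathit{wt}}
\newcommand{\Guard}{\mathit{Guard}}
\newcommand{\Legal}{\mathit{Legal}}
\newcommand{\Heading}[1]{\paragraph{\bf #1}}

\begin{document}
\title{The Complexity of Mean-Payoff Automaton Expressions with Nested Limits and Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Mean-Payoff Expressions with Nested Limits and Recursion}
\institute{}
\maketitle

\begin{abstract}
A quantitative language gives every infinite word a real value, such as the long-run average consumption of a resource. Mean-payoff automaton expressions define such languages by combining the limit averages of deterministic finite automata with $\min$, $\max$ and $\SUM$. Velner proved that their classical decision problems are PSPACE-complete. The class has two restrictions: the limits are taken before any operation is applied, and the automata have finitely many configurations.

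We remove both restrictions and determine the resulting complexity. When limits and operations may be nested in any order, the class becomes strictly larger, and all the problems remain PSPACE-complete. When, in addition, the automata are visibly pushdown, emptiness is 2NEXPTIME-complete, and universality, inclusion and equivalence are co-2NEXPTIME-complete. The distance is then a computable algebraic number, which may be irrational. It follows that pushdown systems can be model checked against mean-payoff expressions. We show that this is undecidable for pushdown systems of order two.
\end{abstract}

\section{Introduction}
Many requirements on a reactive system concern the resources that it consumes. They can be stated with \emph{quantitative languages}~\cite{CDH}, which map infinite words to real numbers. Emptiness, universality, inclusion and equivalence all have quantitative versions, and one may also ask for the distance between two languages.

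A mean-payoff automaton maps a word to the lower or upper limit of the average weight along its run. Chatterjee et al.~\cite{CDEHR} closed the deterministic mean-payoff automata under $\max$, $\min$ and $\SUM$, and proved that the resulting \emph{mean-payoff automaton expressions} are decidable. Velner~\cite{Velner} proved that the four decision problems are PSPACE-complete for this class, and that the distance is computable in polynomial space.

These expressions cannot compare two averages \emph{at the same moment}. For example, they cannot measure the lower limit of the load of the busiest of three servers, since this requires a $\max$ inside a $\liminf$. Nor can they follow the calls and returns of a recursive program.

In this work we study \emph{extended expressions}, in which limits may occur anywhere and the automata may be visibly pushdown~\cite{AM}. Our results are as follows. First, for finite automata, Velner's theorem holds for all extended expressions. Second, for visibly pushdown automata, emptiness is 2NEXPTIME-complete, the other three problems are co-2NEXPTIME-complete, and the distance is computable. The complexity drops by one exponential when the expression string has bounded length. Third, model checking against expressions is decidable for pushdown systems and undecidable at the next level of the pushdown hierarchy.

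Several earlier works are close to ours. Alur et al.~\cite{ADMW} characterized the sets of accumulation points of the average weight vector in a finite graph, and decided Boolean conditions on their extreme coordinates. Our PSPACE algorithm combines their connectivity argument with Velner's method of guessing a few cycles. Filiot et al.~\cite{FMR} obtained PSPACE bounds for expressions with Presburger combinators, over finite words. For pushdown systems, Chatterjee and Velner used pumpable paths to decide, in polynomial time, one mean-payoff condition~\cite{CV12} and a conjunction of lower bounds on limits of one kind~\cite{CV13}. Our lower bound shows that a conjunction of $\liminf$ conditions and a single $\limsup$ condition is already NEXPTIME-hard. Balasubramanian et al.~\cite{BMTZ} proved that reachability in continuous pushdown VASS is NEXPTIME-complete. We use two ideas that appear there: a linear system that describes a bounded derivation tree with inserted pumps, and a reduction from a bounded Post correspondence problem in which one counter forces all transfers to be complete. To our knowledge, decidability for pushdown systems was not known even for the expressions of~\cite{CDEHR}.

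Our upper bounds rest on one characterization of the possible values. The running average must approach a region that is a union of convex pieces. We decompose derivation trees so that each side of a pump starts and ends in the same piece, and then iterating the pump is harmless. The resulting constraints are not linear, but they become linear once a few real parameters are fixed. In the lower bound, the main difficulty is that a mean-payoff condition tolerates unbounded errors, so the simulation has to be stable.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:values} the characterization. Section~\ref{sec:alg} presents the algorithms, and Section~\ref{sec:main} derives the main theorem. The examples and the lower bounds are proved in the appendix.

\section{Extended Mean-Payoff Automaton Expressions}\label{sec:def}
In this section we define the class of expressions and its decision problems.

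\Heading{Weighted automata.}
The alphabet $\Sigma$ is partitioned into \emph{calls}, \emph{returns} and \emph{internal} letters. A \emph{visibly pushdown automaton} has finitely many states and a stack, which is initially empty. On a call it pushes one symbol, and on an internal letter it leaves the stack unchanged; in neither case does it read the stack. On a return it reads and pops the top symbol, or observes that the stack is empty. All our automata are deterministic and complete, and every transition has a rational weight. An automaton that ignores its stack is an ordinary \emph{finite} weighted automaton.

\Heading{The product automaton.}
The stacks of automata $A_1,\dots,A_k$ over $\Sigma$ move together. Hence they have a product $\mathcal A$, whose states and stack symbols are $k$-tuples and whose weights lie in $\Q^k$. We regard its runs as words over its set of transitions. For a finite such word $u$, let $\wt(u)$ be its total weight and let $[u]=(\wt(u),|u|)$. If $u$ is nonempty, let $\avg(u)=\wt(u)/|u|$. Let $W$ bound the absolute values of the weights. We use the maximum norm, and we will often need the following estimate.
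\begin{equation}\label{eq:delete}
\parbox{0.85\textwidth}{Deleting $\ell$ letters from a word of length $t>\ell$ changes its average by at most $2W\ell/t$.}
\end{equation}

\Heading{Extended expressions.}
\emph{Terms} are given by the grammar
\[F::=A\mid -F\mid\max(F,F)\mid\min(F,F)\mid\SUM(F,F)\mid\liminf F\mid\limsup F,\]
where $A$ is a weighted automaton. A term assigns to each $w\in\Sigma^\omega$ a bounded sequence of reals. For $A$, the $t$-th element is the average weight of the first $t$ transitions on $w$. The algebraic operations act elementwise, and a limit operator replaces a sequence by the constant sequence of its lower or upper limit.

An \emph{extended expression}, or simply an expression, is a term $E$ in which every automaton lies in the scope of a limit. Its sequence is constant, and we denote the constant by $E(w)$. The class is closed under $\max$, $\min$, $\SUM$ and negation by definition. An expression is \emph{finite-state} if all its automata are finite, and \emph{flat} if limits are applied only to automata. The flat finite-state expressions define the class of~\cite{CDEHR,Velner}.

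\begin{examp}\label{ex:strict}
Let $A_a,A_b,A_c$ measure the frequencies of the letters of $\{a,b,c\}$. No flat finite-state expression is equivalent to $\liminf\max(A_a,A_b,A_c)$.
\end{examp}
\begin{examp}\label{ex:golden}
There is a flat expression over visibly pushdown automata whose maximum value is $(\sqrt5-1)/2$.
\end{examp}

\Heading{Decision problems and distance.}
Given $E$ and $\nu\in\Q$, \emph{emptiness} asks, as in~\cite{Velner}, whether $E(w)\ge\nu$ for some $w$, and \emph{universality} asks whether this holds for every $w$. \emph{Inclusion} and \emph{equivalence} ask whether $E_1(w)\le E_2(w)$, respectively $E_1(w)=E_2(w)$, for every $w$. The \emph{distance} is $\sup_w|E_1(w)-E_2(w)|$. All the automata of an instance share the partition of $\Sigma$.

\Heading{Encoding.}
An input consists of the expression string and the automata, each of which occurs once in the string. Numbers are written in binary. We write $n$ for the size of the input and $\lambda$ for the number of symbols in the string.

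\section{The Value Vectors of an Expression}\label{sec:values}
In this section we characterize the values that the limits in an expression $E$ can take together. The first subsection reduces the question to $\omega$-powers of context-free languages. The second builds infinite words from certain polygonal chains. The third shows that chains of a bounded shape suffice.

\subsection{Value vectors and components}
Replace each $\limsup F$ by $-\liminf(-F)$, and let $\liminf F_1,\dots,\liminf F_m$ be all the limit subterms of $E$. Their values on a word form its \emph{value vector} $r\in\R^m$. In $F_j$, replace each maximal limit subterm $\liminf F_i$ by a variable $r_i$, and each remaining automaton by the corresponding coordinate of a variable $x\in\R^k$. This gives a function $f_j(x,r)$. In the same way $E$ gives a function $e(r)$. Put
\[\varphi(x,r)=\min_j\,(f_j(x,r)-r_j),\qquad \psi_j(x,r)=r_j-f_j(x,r).\]

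\begin{Obs}\label{obs:value}
A run with prefixes $u_1,u_2,\dots$ has value vector $r$ iff
\[\liminf_t\varphi(\avg(u_t),r)\ge0\quad\text{and}\quad\limsup_t\psi_j(\avg(u_t),r)\ge0\ \text{ for all } j.\]
\end{Obs}
Indeed, the conditions say that $r_j=\liminf_t f_j(\avg(u_t),r)$ for all $j$. These equations determine $r$, by induction on the nesting of the limits. All our functions are Lipschitz, so a finite prefix of the run does not affect the value vector.

Consider one of $\varphi,\psi_j,e$, with the negations pushed to the variables. Replacing every $\max$ by one of its arguments gives a \emph{piece} of the function. The function is the maximum of its $2^{O(\lambda)}$ pieces. Each piece is a minimum of $2^{O(\lambda)}$ linear forms with integer coefficients of magnitude $O(\lambda)$, and is therefore concave.

For a state $q$ of $\mathcal A$, consider the nonempty finite runs that start in $q$ with an empty stack and end in $q$. Let $V^0_q$ consist of those that end with an empty stack, and $V^1_q$ of those that never read a return on an empty stack. A \emph{component} is a nonempty language $V^0_q$ such that $q$ is reachable with an empty stack, or a nonempty language $V^1_q$ such that $q$ is reachable. Components are closed under concatenation. By the usual translation of pushdown automata, they can be listed, with grammars in Chomsky normal form, in time polynomial in $|\mathcal A|$. Let $R(V)$ be the set of value vectors of the words in $V^\omega$.

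\begin{lem}\label{lem:components}
The set of value vectors of $E$ is the union of the sets $R(V)$ over all components $V$.
\end{lem}
\begin{proof}
A word of $V_q^1$ can be executed on top of any stack. Hence, for both kinds of components, every word of $V^\omega$ is a suffix of a run.

Conversely, if the stack of a run is empty infinitely often, then this happens infinitely often in one state $q$, and a suffix of the run lies in $(V^0_q)^\omega$. Otherwise, consider the positions after the last empty stack at which the stack is no higher than at any later position. There are infinitely many of them, and infinitely many share a state $q$. Thus a suffix lies in $(V^1_q)^\omega$.\pfbox
\end{proof}
In the rest of the section, $V$ is any nonempty context-free language of nonempty transition sequences that is closed under concatenation.

\subsection{From chains to infinite words}
In this subsection we give a sufficient condition for $r\in R(V)$.

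\Heading{Chains and schemes.}
For $\epsilon\ge0$, an \emph{$\epsilon$-chain for $r$} is a sequence of points $x_0,\dots,x_h\in\R^k$, with $h\ge1$, such that:
\begin{itemize}
\item[(C1)] for each $i\in\{1,\dots,h\}$, some piece of $\varphi$ is at least $-\epsilon$ at both $(x_{i-1},r)$ and $(x_i,r)$;
\item[(C2)] for each $j$ there is an $i$ with $\psi_j(x_i,r)\ge-\epsilon$.
\end{itemize}
By concavity, (C1) gives $\varphi(\cdot,r)\ge-\epsilon$ on the whole segment $[x_{i-1},x_i]$. The chain is \emph{based at $x$} if $x_0$ and $x_h$ are within $\epsilon$ of $x$.

A \emph{scheme} is a family of words
\[\sigma(N)=\beta_0^N\alpha_0\,\beta_1^N\alpha_1\cdots\beta_h^N\alpha_h\qquad(N\ge1)\]
that all belong to $V$, where $\beta_0$ is nonempty. Its \emph{corners} are the points $x_i=\avg(\beta_0\cdots\beta_i)$. It is an \emph{$\epsilon$-witness for $(r,x)$} if its corners form an $\epsilon$-chain for $r$ based at $x$.

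Informally, the running average of $\sigma(N)$ follows the chain of corners, and a common base point lets us pass from one scheme to the next.

\begin{lem}\label{lem:glue}
If $(r,x)$ has an $\epsilon$-witness for every $\epsilon>0$, then $r\in R(V)$.
\end{lem}
\begin{proof}
For $a=1,2,\dots$ let $\sigma_a$ be a $(1/a)$-witness, and let $\ell_a=|\sigma_a(1)|$. We take $w=\sigma_1(N_1)\sigma_2(N_2)\cdots\in V^\omega$. Writing $L_a$ for the total length of the first $a$ factors, we choose the exponents so that
\[N_a\ge a(L_{a-1}+\ell_a+\ell_{a+1}).\]
Fix $a\ge2$, put $N=N_a$, and let $\beta_i$ and $x_i$ refer to $\sigma_a$. Consider a prefix $u$ of $w$ that ends in the $a$-th factor. The constants in the estimates below do not depend on $a$.

Suppose first that $u$ includes all of $\beta_0^N$. Then $|u|\ge N$, and deleting at most $L_{a-1}+\ell_a$ letters turns $u$ into $\beta_0^N\cdots\beta_{i-1}^N\beta_i^{N'}$, for some $i\ge1$ and $0\le N'\le N$. The average of this word lies on $[x_{i-1},x_i]$. By~\eqref{eq:delete}, $\avg(u)$ is within $O(1/a)$ of it. The same estimate shows that every corner is within $O(1/a)$ of the average of such a prefix, and that the prefix of length $L_a$ has average $x+O(1/a)$.

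Suppose now that $u$ ends inside $\beta_0^N$. Apart from at most $\ell_a\le L_{a-1}/(a-1)$ letters, it consists of the prefix of length $L_{a-1}$ and of copies of $\beta_0$. All of these have average $x+O(1/a)$. Hence $\avg(u)=x_0+O(1/a)$.

In both cases (C1) gives $\varphi(\avg(u),r)\ge-O(1/a)$. By (C2), for each $j$ some such prefix satisfies $\psi_j(\avg(u),r)\ge-O(1/a)$. Observation~\ref{obs:value} completes the proof.\pfbox
\end{proof}

\subsection{From infinite words to chains}
In this subsection we prove the converse, with schemes whose shape is bounded independently of $\epsilon$.

\Heading{Skeletons.}
Let $G$ be a grammar for $V$ in Chomsky normal form, with $g$ nonterminals. Let $s$ be $m+1$ times the number of pieces of $\varphi$. A \emph{skeleton} is a derivation tree of a word of $V$ with at most $gs^2$ nonterminals on each branch. It has at most $B=2^{gs^2}$ inner nodes and at most $B$ letters.

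A \emph{pump} for a nonterminal $X$ is a pair $(u,u')$ of terminal words, possibly empty, with $X\Rightarrow^*uXu'$. Choose a word $\beta_0\in V$, and a pump for each inner node of a skeleton. Insert every pump $N$ times at its node, and put $\beta_0^N$ in front of the derived word. This defines a scheme, which we call a scheme \emph{of the skeleton}. Here $\beta_1,\dots,\beta_h$ are the sides of the pumps from left to right, and $\alpha_0\cdots\alpha_h$ is the word of the skeleton.

\begin{lem}\label{lem:skeleton}
If $r\in R(V)$, then there is $x\in[-W,W]^k$ such that, for every $\epsilon>0$, some scheme of a skeleton is an $\epsilon$-witness for $(r,x)$.
\end{lem}
\begin{proof}
Let $w=v_1v_2\cdots$, with $v_i\in V$, have value vector $r$. Let $x$ be an accumulation point of the sequence $\avg(v_1\cdots v_a)$. By Observation~\ref{obs:value} we can choose an arbitrarily long $\beta_0=v_1\cdots v_a$, and then $v=v_{a+1}\cdots v_b\in V$, with the following properties. Here $y_t$ is the average of $\beta_0$ followed by the first $t$ letters of $v$.
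\begin{itemize}
\item The points $y_0$ and $y_{|v|}$ are within $\epsilon/2$ of $x$.
\item For $0\le t\le|v|$ we have $\varphi(y_t,r)\ge-\epsilon/2$.
\item There are positions $0<t_1<\dots<t_m\le|v|$ with $\psi_j(y_{t_j},r)\ge-\epsilon/2$.
\end{itemize}
Give each position $t$ a \emph{color}, which consists of a piece of $\varphi$ that is at least $-\epsilon/2$ at $(y_t,r)$, and of the number of indices $j$ with $t_j\le t$. In a derivation tree of $v$, the \emph{type} of a node consists of its nonterminal and the colors of the two ends of its factor. There are at most $gs^2$ types.

We process the tree from the root. Given a node, choose a lowest node of the same type in its subtree, possibly the node itself. Record the part between the two as a pump, keep the production of the lower node, and process its nonterminal children. No type repeats along a branch of the tree that is kept, so this tree is a skeleton. We obtain a scheme of this skeleton with
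\[v=\alpha_0\beta_1\alpha_1\cdots\beta_h\alpha_h,\]
where the two ends of each $\beta_i$, $i\ge1$, have the same color.

If $t$ is a position in $\alpha_i$ or at one of its ends, then deleting the skeleton letters from the corresponding prefix leaves $\beta_0\cdots\beta_i$. Thus $\|y_t-x_i\|\le2WB/|\beta_0|$ by~\eqref{eq:delete}. Since $B$ does not depend on $\beta_0$ or $v$, we may assume that this error, and its effect on any piece, is at most $\epsilon/2$.

The common color of the ends of $\beta_i$ now gives (C1). The second part of the color is nondecreasing, and it increases from $t_j-1$ to $t_j$. So the $t_j$-th letter of $v$ belongs to no $\beta_i$. It therefore belongs to some $\alpha_i$, which gives (C2). Finally, $x_0$ and $x_h$ are within $\epsilon$ of $x$.\pfbox
\end{proof}

\begin{lem}\label{lem:compact}
The set $R(V)$ is compact. Hence every expression attains a maximum value.
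\end{lem}
\begin{proof}
The set is bounded. Let $r^{(a)}\in R(V)$ converge to $r$, and let $x^{(a)}$ be given by Lemma~\ref{lem:skeleton}. Passing to a subsequence, assume that $x^{(a)}\to x$. For large $a$, an $(\epsilon/2)$-witness for $(r^{(a)},x^{(a)})$ is an $\epsilon$-witness for $(r,x)$. So $r\in R(V)$ by Lemma~\ref{lem:glue}. The last claim follows from Lemma~\ref{lem:components} and the continuity of $e$.\pfbox
\end{proof}

\section{Algorithms for Computing the Maximum Value}\label{sec:alg}
In this section we compute the maximum value of an expression and compare it with a threshold. We treat finite-state expressions first, and then the general case.

\subsection{PSPACE algorithm for finite-state expressions}
In this subsection $\mathcal A$ is a finite graph of exponential size. For a reachable state $q$ that lies on a cycle, let $V_q$ be the set of nonempty closed walks at $q$. The set of value vectors is the union of the sets $R(V_q)$. Let $P_q$ be the convex hull of the averages of the simple cycles in the strongly connected component (SCC) of $q$. The next lemma adapts the description of accumulation sets in~\cite{ADMW}.

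\begin{lem}\label{lem:finite}
We have $r\in R(V_q)$ iff there is a $0$-chain for $r$ whose points lie in $P_q$.
\end{lem}
\begin{proof}
Let $K$ be the set of accumulation points of the running average of a word in $V_q^\omega$ with value vector $r$. A walk decomposes into simple cycles and a path of bounded length, so $K\subseteq P_q$. The averages are bounded and their consecutive differences tend to zero, so $K$ is compact and connected. By Observation~\ref{obs:value}, $K$ is covered by the finitely many closed sets $\{x\in K:\varphi'(x,r)\ge0\}$, where $\varphi'$ is a piece of $\varphi$. The intersection graph of the nonempty ones is therefore connected. Thus any two points of $K$ are joined by a sequence in $K$ that satisfies (C1) with $\epsilon=0$. For each $j$, the set $K$ contains a point at which $\psi_j(\cdot,r)\ge0$. Joining these points gives the chain.

Conversely, append to the chain its reversal, so that $x_h=x_0$. Each $x_i$ is approximated arbitrarily well by the average of a word $v_i\in V_q$: traverse simple cycles many times in suitable proportions, and connect them by short paths. Choose $\beta_i$, successively, as so high a power of $v_i$ that $\avg(\beta_0\cdots\beta_i)$ is close to $x_i$. With empty words $\alpha_i$, this gives an $\epsilon$-witness for $(r,x_0)$ for any prescribed $\epsilon>0$. Lemma~\ref{lem:glue} applies.\pfbox
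\end{proof}

The chain may be exponentially long. However, once the pieces are chosen, its points interact only through $r$, and this keeps the numbers short.

We use the following fact~\cite[Theorem~10.2]{Schrijver}. If a polyhedron in $\R^d$ is defined by inequalities of at most $b$ bits each, then it is generated by points and rays of at most $4d^2b$ bits each, and conversely. The number of inequalities or generators plays no role. Call a polyhedron \emph{small} if its dimension, and the size of each defining inequality, are polynomial in $n$. Arbitrary intersections preserve the bound. By the cited fact, a projection of a small polyhedron is small. Moreover, a linear function that is bounded above on a nonempty small polyhedron attains its maximum at a point of polynomial size.

\begin{lem}\label{lem:small}
The maximum value of a finite-state expression is attained at a rational vector $r\in R(V_q)$, for some $q$, such that $r$ and each point of some $0$-chain for $r$ in $P_q$ have polynomially many bits.
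\end{lem}
\begin{proof}
The average of a simple cycle has polynomially many bits, so $P_q$ is small. Let $r^*\in R(V_q)$ attain the maximum, and take a $0$-chain $x_0,\dots,x_h$ for it in $P_q$. Fix the pieces of $\varphi$ that witness (C1), the indices and the pieces of the $\psi_j$ that witness (C2), and a piece $e'$ of $e$ with $e'(r^*)=e(r^*)$.

Each resulting inequality of the chain involves $r$ and only one point $x_i$. The inequalities for $x_i$, together with $x_i\in P_q$, define a small polyhedron $Q_i\subseteq\R^k\times\R^m$. Let $D$ be the intersection of the projections of all the $Q_i$ to $\R^m$. It is small, it contains $r^*$, and it lies in $R(V_q)$ by Lemma~\ref{lem:finite}. Hence the maximum of $\nu$ subject to $r\in D$ and $e'(r)\ge\nu$ equals $e(r^*)$. It is attained at an $r$ of polynomial size. For this $r$, every set $\{x:(x,r)\in Q_i\}$ is small and nonempty, so it contains a point of polynomial size.\pfbox
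\end{proof}

\begin{lem}\label{lem:pspace}
The maximum value of a finite-state expression is a rational with polynomially many bits, and it is computable in polynomial space.
\end{lem}
\begin{proof}
Given $r$, guess a reachable state $q$ and then the points of a chain, one at a time and within the size bound of Lemma~\ref{lem:small}. To check (C1) and (C2), it suffices to store the last two points and the set of indices $j$ already satisfied.

To check that $x_i\in P_q$, we proceed as in~\cite{Velner}. By Carath\'eodory's theorem it suffices to guess $k+1$ nonempty closed walks in the SCC of $q$, each no longer than the number of states, and to check that $x_i$ is a convex combination of their averages. These walks, and the paths that connect them with $q$, are guessed letter by letter. Only the current state, the endpoints, the lengths and the total weights are stored.

By Savitch's theorem the whole test runs in deterministic polynomial space. We apply it to every $r$ within the size bound, and return the largest $e(r)$ among those accepted. This is correct by Lemmas~\ref{lem:finite} and~\ref{lem:small}.\pfbox
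\end{proof}

\subsection{2NEXPTIME algorithm for visibly pushdown expressions}
In this subsection we guess a skeleton and describe its pumps by linear constraints. Below, $S$ stands for a bound of the form $2^{2^{\poly(n)}}$. When $\lambda$ is bounded, the product and the grammars have polynomial size and $s$ is bounded, so we may take $S=2^{\poly(n)}$. In both cases a skeleton has size at most $S$.

For a component $V$ and a nonterminal $X$ of its grammar, put
\[M_V=\{[v]:v\in V\},\qquad M_X=\{([u],[u']):X\Rightarrow^*uXu'\}.\]
Both sets are closed under addition. For either set $M$, consider the closure of $\{z/N:z\in M,\ N=1,2,\dots\}$. We denote these closures by $K_V$ and $K_X$.

\begin{lem}\label{lem:cones}
Each of $K_V$ and $K_X$ is a rational linear image of the set of nonnegative solutions of a homogeneous system of linear equations. The system and the map are computable in time $S$.
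\end{lem}
\begin{proof}
The words $uu'$ of the pumps for $X$, with $u'$ written in a disjoint copy of the alphabet, have a grammar of size polynomial in $|G|$. It uses three copies of each nonterminal: to the left of the path to $X$, on it, and to the right of it. Thus in both cases $M$ is a linear image of the Parikh image of a context-free language.

By~\cite{EGKL}, a context-free grammar can be converted in exponential time into a finite automaton with the same Parikh image. Remove the useless states of this automaton. Add a new state, with edges of weight zero to the initial state and from the final states. The graph is now strongly connected. Let $K'$ be the image, under the linear map, of its nonnegative circulations. This is a polyhedral cone, hence closed, and it contains $M$.

Conversely, the rational circulations that are positive on every edge are dense among all nonnegative circulations. An integer multiple of such a circulation is the edge count of a closed walk, by Euler's theorem. Cutting the walk at the new state gives accepted words, and the sum of their vectors lies in $M$. Hence $K'$ is the required closure.\pfbox
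\end{proof}

\Heading{The skeleton constraints.}
A \emph{certificate} consists of a component $V$, a skeleton with $h/2$ inner nodes, a piece $\varphi'_i$ of $\varphi$ for each $i\in\{1,\dots,h\}$, and, for each $j$, an index $i_j$ and a piece $\psi'_j$ of $\psi_j$.

The unknowns are a vector $b_0\in K_V$ and, for each inner node with label $X$, a pair of vectors in $K_X$. List the members of these pairs as $b_1,\dots,b_h$, in the order of the sides of the pumps. Write $(z_i,t_i)=b_0+\dots+b_i$ and $x_i=z_i/t_i$. For parameters $\theta=(r,x,\epsilon)$, the \emph{skeleton constraints} are
\begin{gather*}
t_0=1,\qquad \|x_0-x\|\le\epsilon,\qquad\|x_h-x\|\le\epsilon,\\
\varphi'_i(x_{i-1},r)\ge-\epsilon,\qquad\varphi'_i(x_i,r)\ge-\epsilon,\qquad\psi'_j(x_{i_j},r)\ge-\epsilon\qquad\text{for all }i,j.
\end{gather*}
Expand the pieces and the norms into linear forms, and multiply each inequality on $x_i$ by $t_i\ge1$. With Lemma~\ref{lem:cones} and slack variables, we obtain a system
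\begin{equation}\label{eq:lp}
C(\theta)\,y=c,\qquad y\ge0
\end{equation}
of size $S$. The entries of $C$ are affine in $\theta$, and $c$ is a constant nonzero vector.

\begin{lem}\label{lem:constraints}
A vector $r$ is a value vector of $E$ iff there are a certificate and a point $x$ such that the skeleton constraints are feasible for arbitrarily small $\epsilon>0$.
\end{lem}
\begin{proof}
A witness from Lemma~\ref{lem:skeleton} gives a certificate and the solution $b_i=[\beta_i]/|\beta_0|$. There are finitely many certificates, so one of them serves for arbitrarily small $\epsilon$.

Conversely, approximate each unknown of a solution by a vector $z/N$, with $z$ in the corresponding set $M_V$ or $M_X$. These sets are closed under addition, so we can use one $N$ for all the unknowns. We obtain a word $\beta_0\in V$ and actual pumps, whose scheme has corners arbitrarily close to the points $x_i$. It is thus a $2\epsilon$-witness for $(r,x)$. Lemmas~\ref{lem:glue} and~\ref{lem:components} apply.\pfbox
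\end{proof}

System~\eqref{eq:lp} has too many unknowns to be handed directly to a decision procedure for the reals. We first eliminate them by guessing a basis, which leaves only the $m+k+1$ parameters. We then use the following result~\cite{Renegar,BPR}. Consider a prenex formula over the reals with $d$ variables and a bounded number of quantifier blocks, whose length and degrees are at most $L$. Its quantifiers can be eliminated, and a sentence can be decided, in time $L^{\poly(d)}$.

\begin{lem}\label{lem:nexp}
Whether the maximum value of an expression is at least $\nu$, and whether it exceeds $\nu$, are both in 2NEXPTIME. For bounded $\lambda$ they are in NEXPTIME. The maximum is algebraic, and is computable in doubly exponential space.
\end{lem}
\begin{proof}
If~\eqref{eq:lp} is feasible, then it has a solution supported on a set $J$ of linearly independent columns. Some set $I$ of rows then makes $C_{IJ}(\theta)$ square and nonsingular. Guess a certificate, sets $I$ and $J$, and a piece $e'$ of $e$.

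Let $\Theta(\theta)$ say that $\det C_{IJ}(\theta)\ne0$, and that the vector given by Cramer's rule on $J$, and by zero elsewhere, satisfies all of~\eqref{eq:lp}. After clearing denominators, this is a conjunction of $O(S)$ polynomial conditions of degree $O(S)$. The polynomials can be computed by interpolation in time $S^{\poly(n)}$. We accept if
\begin{equation}\label{eq:sentence}
\exists r,x\ \ \forall\delta>0\ \ \exists\epsilon\in(0,\delta):\quad e'(r)\ge\nu\ \wedge\ \Theta(r,x,\epsilon).
\end{equation}
For the strict problem we write $e'(r)>\nu$. The procedure is correct by Lemma~\ref{lem:constraints}, since there are only finitely many pairs $I,J$. The sentence has $O(n)$ variables, so the running time is $S^{\poly(n)}$, as required.

To compute the maximum, leave $\nu$ free in~\eqref{eq:sentence} and eliminate the quantifiers. For each guess, the resulting set is empty or is bounded above. In the latter case its supremum is a root of one of the computed polynomials. We go through all the guesses and keep the largest supremum, represented by a polynomial and an isolating interval.\pfbox
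\end{proof}

\section{The Complexity of Extended Expression Problems}\label{sec:main}
In this section we combine the algorithms with matching lower bounds.

All the problems reduce to the maximum value. Emptiness asks whether the maximum of $E$ is at least $\nu$. Universality fails iff the maximum of $-E$ exceeds $-\nu$, and inclusion fails iff the maximum of $E_1-E_2$ is positive. The distance is the maximum of $\max(E_1-E_2,E_2-E_1)$, and equivalence fails iff it is positive.

The four decision problems are PSPACE-hard already for flat finite-state expressions~\cite{Velner}. For visibly pushdown automata we prove the next lemma in the appendix.

\begin{lem}\label{lem:hard}
For flat expressions in which only one automaton uses its stack, emptiness is 2NEXPTIME-hard, and universality, inclusion and equivalence are co-2NEXPTIME-hard. With $\lambda$ bounded by a suitable constant, they are NEXPTIME-hard and coNEXPTIME-hard, respectively.
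\end{lem}

Lemmas~\ref{lem:pspace}, \ref{lem:nexp} and~\ref{lem:hard} now give our main result.

\begin{thm}\label{thm:main}
The following hold for extended mean-payoff automaton expressions.
\begin{enumerate}
\item Over finite automata, emptiness, universality, inclusion and equivalence are PSPACE-complete. The distance is rational and is computable in polynomial space.
\item Over visibly pushdown automata, emptiness is 2NEXPTIME-complete, and universality, inclusion and equivalence are co-2NEXPTIME-complete. The distance is algebraic and is computable in doubly exponential space.
\item Over visibly pushdown automata, with any sufficiently large fixed bound on the length of the expression string, emptiness is NEXPTIME-complete and the other three problems are coNEXPTIME-complete.
\end{enumerate}
\end{thm}

The automata must share their stack discipline: with independent stacks, the minimum of two automata encodes the undecidable intersection problem for deterministic context-free languages. The next theorem, also proved in the appendix, shows that one cannot pass to a stack of stacks either. A \emph{pushdown system} is a nondeterministic pushdown machine that emits one letter on each transition. A system of \emph{order two} has a stack of stacks. It operates on the top stack, and may also duplicate or discard it.

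\begin{thm}\label{thm:systems}
Consider the problem whether a given system generates an infinite word $w$ with $E(w)\ge\nu$, for a given finite-state expression $E$. For pushdown systems it is 2NEXPTIME-complete. For pushdown systems of order two it is undecidable, even when $E$ is flat. Both statements also hold for $E(w)>\nu$.
\end{thm}

\section{Conclusion and Future Work}
Nesting limits and operations freely does not raise the complexity of mean-payoff expressions. Adding a visible stack keeps them decidable, and we gave matching bounds for all four decision problems. We leave open the complexity of expressions that also allow multiplication inside a limit. There the regions are no longer finite unions of convex pieces, and our decomposition does not apply.

\appendix
\section*{Appendix}
\section{Proofs for Section~\ref{sec:def}}
\subsection{Proof of Example~\ref{ex:strict}}
Consider the product automaton of a flat finite-state expression, and a word $u$ that leads to a state $q$ of a bottom SCC. For large $N$, extend $a^N$, $b^N$ and $c^N$ by boundedly many letters to words $v_a,v_b,v_c$ that lead from $q$ to $q$. Let $w$ consist of $u$ followed by powers of $v_a,v_b,v_c$ in rotation. The exponents grow so fast that the fraction of the prefix occupied by the latest complete power tends to $1$. Define $w'$ in the same way, with $v_av_bv_c$ as a fourth word in the rotation.

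On both words, the lower and upper limits of each automaton are the least and the greatest of its averages on $v_a,v_b,v_c$. So the flat expression does not distinguish $w$ from $w'$. However, a long prefix of $w$ consists almost entirely of its last two powers, the second of which may be incomplete. Hence $\liminf\max(A_a,A_b,A_c)$ is at least $1/2-O(1/N)$ on $w$. On $w'$ it is at most $1/3+O(1/N)$.\pfbox

\subsection{Proof of Example~\ref{ex:golden}}
Let $a,b$ be calls and $\bar a,\bar b$ returns. A visibly pushdown automaton defines the language $\Legal$ with value $1$ if every prefix extends to a word of $\{a^ib^j\bar b^j\bar a^i:i,j\ge1\}^*$, and $-1$ otherwise. Let $h_a(t)$ be the number of letters $a$ minus the number of letters $\bar a$ up to time $t$, and define $h_b(t)$ likewise. Then
\[E=\min\Bigl(\Legal,\ 1-\limsup\frac{h_a}t,\ 1-\limsup\frac{h_b}t,\ \limsup\frac{h_a+h_b}t\Bigr)\]
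is a flat expression.

Suppose that $E(w)\ge\nu>0$. Then $t-h_a(t)\ge\nu t-o(t)$, and the same holds for $h_b$. In a legal word $h_a(t)=h_a(t-h_b(t))$, so
\[t-h_b(t)-h_a(t)\ge\nu\,(t-h_b(t))-o(t)\ge\nu^2t-o(t).\]
Therefore $\nu\le1-\nu^2$, that is, $\nu\le(\sqrt5-1)/2$.

For $\nu=(\sqrt5-1)/2$, let the factor that starts at time $t$ have $i=(\nu^{-1}-1)t+O(1)$ and $j=(\nu^{-2}-\nu^{-1})t+O(1)$. The three upper limits are then $1-\nu$, $1-\nu$ and $1-\nu^2=\nu$, so the value is $\nu$.\pfbox

\section{Proofs for Section~\ref{sec:main}}
We reduce from the Post correspondence problem. Informally, a word repeatedly moves a large mass through a product of $T$ stochastic matrices, and the stack counts the $T$ steps. The notation of this section is independent of Sections~\ref{sec:values} and~\ref{sec:alg}.

\subsection{The construction}
\Heading{Stochastic matrices.}
An instance of the modified Post correspondence problem consists of pairs $(u_0,v_0),\dots,(u_s,v_s)$ of words over $\{1,2\}$. A \emph{solution} is a sequence $\sigma=\sigma_1\cdots\sigma_T$ over $\{1,\dots,s\}$ with $u_0u_{\sigma_1}\cdots u_{\sigma_T}=v_0v_{\sigma_1}\cdots v_{\sigma_T}$. We include a pair of empty words, so that a solution can be padded to any greater length. The usual reduction~\cite{HU} maps a nondeterministic Turing machine and an input, in polynomial time, to an instance that has a solution iff the machine accepts. An accepting computation gives a solution whose length is at most quadratic in the sum of its length and the input length.

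We use the classical encoding by probabilistic automata~\cite{Paz,BC}. Read the two concatenations as numbers $a,a'$ in base $3$. Appending a pair multiplies the row vector $(1,a,a',a^2,aa',a'^2)$ by a nonnegative integer matrix. Divide these matrices by a common large integer, and add a seventh, absorbing, coordinate to obtain stochastic matrices $P_1,\dots,P_s$. Let $\pi$ be the vector of $(u_0,v_0)$, with seventh coordinate $0$, normalized to a distribution. Let $\tau=\frac14(1,0,0,-2,4,-2,0)^{\top}$ and $P_\sigma=P_{\sigma_1}\cdots P_{\sigma_T}$. Then $\pi P_\sigma\tau$ is a positive multiple of $1-2(a-a')^2$. It is positive if $\sigma$ is a solution, and negative otherwise.

\Heading{Clock words.}
Let $\mu_1,\dots,\mu_d\ge2$ be pairwise coprime, and let $H=\mu_1\cdots\mu_d-1$. Binary trees are written according to the grammar $Y\to o\mid c_i\,Y\,Y\,\bar c$. Here $o$ is internal, $c_1,\dots,c_d$ are calls, and $\bar c$ is a return. For each $i$ we require that $o$ occur only at depths congruent to $-1$ modulo $\mu_i$, and $c_i$ only at the other depths. A finite automaton checks this by counting modulo $\mu_i$.

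By the Chinese remainder theorem, only calls can start a subtree at a depth below $H$, and some call is always allowed there. At depth $H$ only a leaf is allowed. So the permitted words, which we call \emph{clock words}, describe the complete binary tree of height $H$. They all have the even length $T=3\cdot2^H-2$.

\Heading{Blocks and counters.}
A \emph{counter} is a one-state weighted automaton, and its \emph{content} is the total weight read so far. We use two row vectors $X_0,X_1$ of seven counters each, counters $b,z,p,q$, and the counter
\[y=b+(X_0+X_1)\tau-q.\]
A \emph{block} consists of the following four phases and a separator. Each phase, and each half of the third phase, has its own copy of the letters. Unspecified weights are zero.
\begin{enumerate}
\item \emph{Load.} Repeat $M\ge1$ times: a clock word and then a call. Each clock letter adds $1$ to $b$, and the call adds $\pi$ to $X_0$.
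\item \emph{Compute.} One clock word, with a \emph{step} inserted after each letter. Step $\ell$ is a possibly empty word of internal letters $(\sigma_\ell,i,\ell\bmod2)$, where $1\le i\le7$ and $\sigma_\ell$ is fixed throughout the step. Such a letter subtracts $1$ from coordinate $i$ of the \emph{source} $X_{(\ell-1)\bmod2}$, and adds row $i$ of $P_{\sigma_\ell}$ to the \emph{target} $X_{\ell\bmod2}$. It also subtracts $1$ from $b$ and adds $1$ to $z$. For an empty step we choose $\sigma_\ell$ arbitrarily.
\item \emph{Test.} Repeat $K\ge0$ times: a clock word and then a call. Each clock letter adds $1$ to $q$, and the call adds $1$ to $p$. The position now reached is the \emph{peak}. Then repeat $K$ times: a return and then a clock word, with the opposite weights.
\item \emph{Unload.} Repeat $M$ times: a return and then a clock word. The return names a coordinate of $X_0$ and subtracts $1$ from it. Each clock letter subtracts $1$ from $z$.
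\end{enumerate}
Between blocks, the fourteen coordinates of $X_0$ and $X_1$ sum to zero, and $b+z=p=q=0$. We call these fourteen counters, together with $b$, $z$ and $y$, the \emph{guarded} counters.

\Heading{The expressions.}
A word is \emph{legal} if every prefix extends to a sequence of blocks. One visibly pushdown automaton of polynomial size checks the format, with arbitrary binary trees in place of clock words. Its stack parses the trees and matches the $M$ and the $K$ repetitions. Its state holds the phase, the parity of $\ell$, and $\sigma_\ell$. The $d$ finite automata above check the depths, counting only clock calls and clock returns. Each checker has weight $1$ until it finds an error, and weight $-1$ from then on. Let $\Legal$ be the minimum of their lower limits.

Let $\Guard$ be the minimum of the lower limit averages of the guarded counters. Let $\overline z$ and $\overline p$ be the upper limit averages of $z$ and $p$. We define
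\[E_1=\min\bigl(\Legal,\ \Guard,\ \overline z-\tfrac13\bigr),\qquad E_2=\min\bigl(\Legal,\ \overline p+200\cdot\Guard\bigr).\]
The constants are absorbed into the weights. Both expressions are flat, and their strings have length $O(d)$.

\subsection{Correctness of the construction}
\begin{lem}\label{lem:yes}
If there is a solution of length $T$, then some word $w$ has $E_1(w)\ge0$ and $E_2(w)>0$.
\end{lem}
\begin{proof}
Let $\sigma$ be the solution. Choose $M$ so that all the vectors $U_\ell=M\pi P_{\sigma_1}\cdots P_{\sigma_\ell}$, for $0\le\ell\le T$, are integral and $K=U_T\tau/T$ is a positive integer. Consider the block in which step $\ell$ moves all of $U_{\ell-1}$ and the last phase removes $U_T$. As $T$ is even, every counter has total weight zero on this block.

Its \emph{parts} are the load phase, the $T$ steps, the two halves of the test, and the unload phase. All the guarded counters are nonnegative at the ends of the parts. This is clear except for $y$. After the load phase and after a step $\ell<T$, we have $b\ge M\ge|(X_0+X_1)\tau|$. At the four remaining ends, $y$ equals $TK$, $0$, $TK$ and $0$.

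Repeating each part $N$ times gives a block $B_N$. At the ends of its parts, the contents are multiplied by $N$. Inside a part, they are within a constant, independent of $N$, of a convex combination of the contents at its ends. So the guarded counters are bounded below on any word $w=B_{N_1}B_{N_2}\cdots$, and $\Guard(w)=0$.

Let the $N_i$ grow so fast that the earlier blocks are negligible. The peaks give $\overline p(w)>0$. The ends of the compute phases give $\overline z(w)\ge T/(2T+1)\ge1/3$.\pfbox
\end{proof}

The next lemma bounds what can be gained by letting the counters become negative. It is essential that the resulting bound on $K$ does not depend on $T$.

\begin{lem}\label{lem:stable}
Suppose that there is no solution of length $T$, and let $\eta=-\max_{|\sigma|=T}\pi P_\sigma\tau>0$. Suppose that throughout a block of a legal word, including its two ends, every guarded counter is at least $-D$, where $D\ge0$. Then
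\[TK+\eta M\le100\,TD.\]
\end{lem}
\begin{proof}
Let the vector $n_\ell\in\mathbb N^7$ count the letters of step $\ell$ by coordinate. At the start of the block $z=-b\le D$, and at its end $z\ge-D$. Hence
\begin{equation}\label{eq:budget}
\sum_{\ell=1}^T\|n_\ell\|_1\ge TM-2D.
\end{equation}
Let $U_\ell$ be the content of $X_0+X_1$ after step $\ell$, and $U_0$ its content after loading. The coordinates of each $U_\ell$ sum to $M$. At the start of the block, the fourteen coordinates are at least $-D$ and sum to zero, so $\|U_0-M\pi\|_1\le28D$.

Put $\rho_\ell=U_{\ell-1}-n_\ell$. This is the source after step $\ell$ plus the target before it. Its seven coordinates are therefore at least $-2D$, and they sum to $M-\|n_\ell\|_1$. Thus $\|\rho_\ell\|_1\le M-\|n_\ell\|_1+28D$. By~\eqref{eq:budget} and $T\ge2$, we get $\sum_\ell\|\rho_\ell\|_1\le29TD$.

Now $U_\ell=\rho_\ell+n_\ell P_{\sigma_\ell}=U_{\ell-1}P_{\sigma_\ell}+\rho_\ell(I-P_{\sigma_\ell})$. A stochastic matrix does not increase the $1$-norm of a row vector, so
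\[\|U_T-M\pi P_\sigma\|_1\le28D+58TD.\]
At the peak, $b$ has the same content as at the end of the block, where $b=-z\le D$. Since $\|\tau\|_\infty\le1$, the content of $y$ at the peak satisfies
\[-D\le y=b+U_T\tau-TK\le D-\eta M+28D+58TD-TK.\]
The claim follows.\pfbox
\end{proof}

\begin{lem}\label{lem:no}
If there is no solution of length $T$, then $E_1(w)<0$ and $E_2(w)\le0$ for every word $w$.
\end{lem}
\begin{proof}
The claim is clear for illegal words. A legal word with finitely many blocks stays forever in a load phase, in a step, or in the first half of a test. In the first case $z$ and $p$ are eventually constant, so $\overline z=\overline p=0$ and $\Guard\le0$. In the other two cases $b$, respectively $y$, forces $\Guard\le-1/2$, while $\overline p\le1$. The claim holds in all three cases.

Suppose that $w$ has infinitely many blocks, and let $\delta=-\Guard(w)$. Since $b+z=0$ between blocks, $\delta\ge0$. For the block that ends at time $t$, Lemma~\ref{lem:stable} applies with $D=(\delta+o(1))t$, and gives $K\le100D$. Within a block, the running average of $p$ is largest at the peak. The block has at least as many letters before the peak as after it, so the peak occurs at time at least $t/2$. Hence $\overline p\le200\delta$, and $E_2(w)\le0$.

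If $\delta>0$, then $E_1(w)<0$. If $\delta=0$, then $D=o(t)$. As $T$ and $\eta$ are fixed, Lemma~\ref{lem:stable} gives $M,K=o(t)$. Throughout the block $b+z\le TM$, so $-D\le z\le TM+D$. The steps therefore have total length $o(t)$, and so does the whole block. Thus $\overline z=0$, and again $E_1(w)<0$.\pfbox
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hard}}
Take a language in 2NEXPTIME and an input, and form the correspondence instance. Let $\mu_1,\dots,\mu_d$ be the first $d$ primes. Then $T\ge2^{2^d}$. For a suitable $d$, polynomial in the input length, the input is accepted iff there is a solution of length $T$. The construction takes polynomial time.

By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the input is accepted iff $E_1(w)\ge0$ for some $w$. It is rejected iff $E_2(w)\le0$ for every $w$. The latter is an instance of inclusion. It is also the universality of $-E_2$ for threshold $0$, and the equivalence of $\max(E_2,0)$ and $0$.

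For a language in NEXPTIME, take $d=1$ and a polynomially large $\mu_1$. Then $T$ is exponential, and the expression strings have constant length.\pfbox

\subsection{Proof of Theorem~\ref{thm:systems}}
Normalize a pushdown system so that each transition pushes one symbol, pops one symbol, or leaves the height unchanged. Take its transitions as the input alphabet, partitioned accordingly. A deterministic visibly pushdown automaton, which keeps the top symbol in its state, checks that a word is a run of the system. Give it weight $\nu+1$ until an error occurs and weight $\nu-1$ afterwards. Let the automata of $E$ read the emitted letters, and take the minimum of $E$ and the lower limit of the checker. Lemma~\ref{lem:nexp} gives the upper bound for both kinds of inequality. For the lower bound, use the format checker of our construction, without its error transitions, as the system, and remove it from $E_1$ and $E_2$.

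For order two, we let the system choose $T$. It first pushes an arbitrary even number $T\ge2$ of symbols, while emitting letters of weight zero. It then generates blocks, in which a clock word is simply $T$ copies of a letter of the current phase. To emit a clock word, it duplicates the top stack, pops the $T$ symbols one at a time, and discards the copy. It matches the $M$ and the $K$ repetitions by duplicating the top stack on each call and discarding it on each return. A marker on top of each copy records the phase that created it. Any auxiliary transitions are combined with the emitting ones, so that a transition performs a bounded sequence of stack operations. (If single operations are required, pad every such sequence to one common length $L$ with letters of weight zero, and multiply the weights of the counters by $L$. This preserves their limit averages.)

Remove $\Legal$ from $E_1$ and $E_2$. The resulting expressions are flat and finite-state, and they do not depend on $T$. The word that never leaves the initial phase has $E_1=-1/3$ and $E_2=0$. To all the other words, Lemmas~\ref{lem:yes} and~\ref{lem:no} apply with the chosen $T$, since their proofs use only the common length of the clock words. Hence the correspondence instance has a solution iff the system generates a word with $E_1\ge0$, and iff it generates a word with $E_2>0$. Both questions are therefore undecidable.\pfbox

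\end{document}
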